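# Simultaneous support recovery with many tasks: Sharp thresholds for block $\ell_1/\ell_\infty$-regularization

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $r$ linear regressions in $p$ dimensions, each with $n$ samples and its own standard Gaussian design, estimated jointly with the $\ell_1/\ell_\infty$ penalty. Negahban and Wainwright located the phase transition for support recovery when $r=2$ and the shared coefficients have nearly equal magnitudes. We locate it for every coefficient matrix, noise level and regularization parameter, provided that the number $u$ of active variables is at most $(1-\epsilon)n$ and $r=o(\min\{n,\sqrt{n\log(p-u)}\})$. An example shows that our formula can fail when $r\asymp\sqrt{n\log(p-u)}$. For overlap patterns that treat the tasks evenly, we obtain an explicit threshold whenever $\log r=o(n)$, with no assumption on $u$. In particular, when $r\gg\log p$ tasks share $s$ strong coefficients of equal magnitudes, the transition occurs at about $0.772\,s$ samples per task.

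## 1 Introduction

A high-dimensional regression can be solved from few samples only if it has some structure. When several regressions are observed together, part of that structure may be common to them: images of one scene tend to need the same wavelets, and related patients the same genes. The block $\ell_1/\ell_\infty$ penalty [17, 18] is designed to exploit a common support of this kind.

Negahban and Wainwright [12] showed that the penalty can either help or hurt. They considered two tasks with standard Gaussian designs, supports of size $s$ overlapping in a fraction $\alpha$, and nearly equal magnitudes on the overlap. The transition from failure to success then occurs at $n=(4-3\alpha)s\log(p-(2-\alpha)s)$, against $2s\log(p-s)$ for the Lasso [19]. For unequal magnitudes they gave a lower bound. For general $r$ they gave a sufficient condition of order $rs(r+\log p)$.

Later work has mostly concerned other penalties. Jalali et al. [10] obtained the constant $2-\alpha$ for a superposition of two penalties, again with $r=2$. For $\ell_1/\ell_2$, Obozinski et al. [13] found a sharp threshold when all tasks have the same design, and Wang et al. [20] found the order of the threshold for separate designs. Lounici et al. [11] showed that many tasks can remove the factor $\log p$ from error bounds. Ramesh et al. [14] recovered a common support with $n<s$ by a different estimator. We know of no sharp threshold for $\ell_1/\ell_\infty$ beyond two tasks. This leaves two questions:

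(a) Where is the transition for an arbitrary coefficient matrix?

(b) How does it move as the number of tasks grows?

Theorem 1 answers (a) through a system of $2r$ scalar equations. As a representative case, let $\bar B_k$ denote the rows of the coefficient matrix, $U$ the set of nonzero rows, and $N=p-|U|$. For $r=o(\min\{n,\log N\})$ the threshold is

$$n=2\psi\log N,\qquad \psi:=\sum_{k\in U}\|\Pi(\bar B_k/\lambda)\|_2^2+\frac{r\sigma^2}{\lambda^2},\tag{1}$$

where $\Pi$ is the Euclidean projection onto the unit $\ell_1$-ball, $\lambda$ is the regularization parameter, and $\sigma^2$ is the noise variance.

Theorem 2 answers (b) for balanced overlap patterns. With $g,g_1,g_2,\dots$ independent $N(0,I_r)$ vectors, the threshold is

$$n^*:=\frac1r\sum_{k\in U}\mathbb E\operatorname{dist}^2\big(g,\;t\,\partial\|\bar B_k\|_\infty\big),\qquad t:=\mathbb E\max_{k\le N}\|g_k\|_1 .\tag{2}$$

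Expressions of this type govern noiseless recovery when the scale $t$ is optimized [3]. Here $t$ is fixed by the number of irrelevant variables.

Our proofs begin with the primal-dual witness of [12, 19], which reduces the problem to the norms of $r$ residual vectors. The earlier analysis of these norms treats the Gram matrices as close to the identity. That approximation breaks down for large $r$, because the threshold can be comparable to $|U|$ or smaller. We use Gordon's comparison inequality [9] instead, following [15, 16] and [6], and arrive at equations of the state-evolution type [4]. Versions of the comparison for several independent matrices appear in [1, 8], and have been applied to multi-task learning with $r$ fixed or sent to infinity last [2]. The version in [1] loses a factor $2^r$ in probability. Our main technical result, Proposition 2, avoids this loss and has constants that do not depend on $r$ or on the size of the signal.

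Section 2 describes the problem and Section 3 states the results. Sections 4–6 contain the proofs, with the technical steps deferred to the appendices.

**Notational conventions.** Superscripts index tasks (columns) and subscripts index variables (rows). We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\circ$ for the entrywise product. "W.h.p." means with probability tending to one.

## 2 Problem set-up

### 2.1 Multivariate regression and block regularization

We observe $y^i=X^i\bar\beta^i+w^i$ for $i=1,\dots,r$. The matrices $X^i\in\mathbb R^{n\times p}$ have i.i.d. $N(0,1)$ entries, the noise vectors are $w^i\sim N(0,\sigma^2I_n)$ with $\sigma>0$, and all are independent. The matrix $\bar B$ has columns $\bar\beta^i$, and its row support $U$ has size $u\ge1$. For a deterministic $\lambda>0$, the estimator is

$$\widehat B\in\arg\min_{B\in\mathbb R^{p\times r}}\Big\{\frac1{2n}\sum_{i=1}^r\|y^i-X^i\beta^i\|^2+\lambda\sum_{k=1}^p\|B_k\|_\infty\Big\}.\tag{3}$$

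Throughout, we consider sequences of problems with $n\to\infty$, $N=p-u\to\infty$ and $\log r=o(n)$. Every other quantity may vary along the sequence, except for the constants $\epsilon,\delta\in(0,1)$.

### 2.2 Support recovery

A solution has *no false inclusions* if its row support is contained in $U$.

For $k\in U$, let $A_k$ be the set of tasks attaining $\|\bar B_k\|_\infty$, and let $m_k=|A_k|$. We call a solution *faithful* if its row support is $U$ and, for each $k\in U$, every entry of largest magnitude in row $k$ has its index in $A_k$ and the correct sign. This is a one-sided form of the dual recovery criterion of [12].

## 3 Main results and their consequences

### 3.1 A phase transition for general coefficient matrices

Let $h\in\mathbb R^{u\times r}$ be standard Gaussian, and put $R(\Delta)=\sum_{k\in U}\|\bar B_k/\lambda+\Delta_k\|_\infty$. For $\tau,\kappa\in(0,\infty)^r$, define

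$$\Delta(h)=\arg\min_\Delta\Big\{\sum_i\frac{\|\Delta^i-\kappa_i\tau_ih^i\|^2}{2\kappa_i}+R(\Delta)\Big\}.\tag{4}$$

This problem is solved row by row. Row $k$ of $\bar B/\lambda+\Delta(h)$ is the vector $x=\bar B_k/\lambda+\kappa\circ\tau\circ h_k$ clipped to $[-c,c]$, where $c\ge0$ is the least number with $\sum_i(|x_i|-c)_+/\kappa_i\le1$. The *state equations* are

$$n\kappa_i^2\tau_i^2=\frac{\sigma^2}{\lambda^2}+\mathbb E\|\Delta^i(h)\|^2,\qquad n(\kappa_i-1)\tau_i=\mathbb E\langle h^i,\Delta^i(h)\rangle,\qquad i\le r.\tag{5}$$

We call a solution *$\epsilon$-stable* if $1\le\kappa_i\le1/\epsilon$ for all $i$ and one of the following holds:

- **(A)** $u\le(1-\epsilon)n$;
- **(B)** $u\le n/\epsilon$ and $\min_i\tau_i\ge\epsilon\max_i\tau_i$.

**Lemma 1.** *If $u<n$, the state equations have exactly one solution, and $1\le\kappa_i\le n/(n-u)$. In particular, (A) implies that this solution is $\epsilon$-stable.*

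The role of the rescaled sample size is played by

$$\theta:=M(\tau)^{-2},\qquad\text{where}\quad M(x):=\mathbb E\max_{k\le N}\|x\circ g_k\|_1 .$$

**Theorem 1 (General coefficient matrices).** *Let $(\tau,\kappa)$ be an $\epsilon$-stable solution of (5). Assume either*

$$\text{(i)}\ \ r=o\big(\min\{n,\sqrt{n\log N}\}\big)\qquad\text{or}\qquad\text{(ii)}\ \ r\|\tau\|_\infty=o\big(\sqrt n\,\|\tau\|_1\big).$$

*(a) Success: If $\theta\ge1+\delta$, then w.h.p. no solution of (3) has a false inclusion. Suppose also that $u\le\min\{N,(1-\epsilon)n\}$ and*

$$\min_{k\in U}\frac{\|\bar B_k\|_2^2}{\|\bar B_k\|_\infty}\ge\frac{(2+\delta)\lambda}{1-u/n}.\tag{6}$$

*Then w.h.p. the solution is unique and its row support equals $U$.*

*(b) Failure: If $\theta\le1-\delta$, then w.h.p. every solution has a false inclusion.*

Under (A) and (i), nothing is assumed about $\bar B$, $\sigma$ or $\lambda$. Condition (ii) allows far more tasks, provided that no $\tau_i$ is as large as $\sqrt n$ times the average. For few tasks the state equations can be eliminated.

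**Corollary 1 (Few tasks).** *Let $r=o(\min\{n,\log N\})$, and define $\psi$ by (1).*

*(a) If $n\ge(1+\delta)2\psi\log N$ and $\min_{k\in U}\|\bar B_k\|_1\ge\lambda$, then w.h.p. the solution is unique and has no false inclusions. If also $u\le N$ and (6) holds, then w.h.p. its row support equals $U$.*

*(b) If $n\le(1-\delta)2\psi\log N$, then w.h.p. no solution has row support $U$.*

Take $r=2$, supports of size $s$ with overlap $\alpha$, and $\|\bar B_k\|_1\ge\lambda$ on $U$. Then

$$2\psi=(4-3\alpha)s+\sum_{k\text{ shared}}\min\Big\{1,\frac{(|\bar\beta^1_k|-|\bar\beta^2_k|)^2}{\lambda^2}\Big\}+\frac{4\sigma^2}{\lambda^2}.$$

The first term is the threshold of [12, Theorem 3]. The second shows that the lower bound of [12, Corollary 1] is attained. The third does not appear in [12]. It is negligible when $\lambda\gg\sigma\sqrt{\log N/n}$, but must be kept when $\lambda$ is of that order.

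One would like Theorem 1 to hold with no restriction on $r$. It does not, and the $o(\cdot)$ in (i) cannot be replaced by $O(\cdot)$.

**Proposition 1.** *There is a sequence of problems with $u=o(n)$ and $r\asymp\sqrt{n\log N}=o(n)$ for which $\theta\le1/4$, and yet w.h.p. the solution has no false inclusions.*

### 3.2 A phase transition for balanced patterns

We call $\bar B$ *balanced* if, for each $m$, the number of rows $k\in U$ with $m_k=m$ and $i\in A_k$ does not depend on $i$. The two-task model of [12] with equal magnitudes is an example. Define the separation

$$\bar B_{\rm sep}=\min_{k\in U}\Big(\|\bar B_k\|_\infty-\max_{i\notin A_k}|\bar\beta^i_k|\Big),$$

where an empty maximum is zero.

**Theorem 2 (Balanced patterns).** *Let $\bar B$ be balanced, and define $n^*$ and $t$ by (2).*

*(a) Success: Suppose that $n\ge(1+\delta)n^*$, that $\sigma t/\sqrt n=o(\lambda)$, and that $\lambda(1+\sqrt n/t)=o(\bar B_{\rm sep})$. Then w.h.p. every solution is faithful. Moreover, all entries of $\widehat B-\bar B$ are uniformly $O_P(\lambda(1+\sqrt n/t))$.*

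*(b) Failure: If $n\le(1-\delta)n^*$, then for any sequence $\lambda$, w.h.p. no solution is faithful.*

The only restriction on $r$ is the standing assumption $\log r=o(n)$.

### 3.3 Some consequences

**Corollary 2.** *(a) If $r=o(\log N)$, then $n^*\sim2\log N\sum_{k\in U}1/m_k$.*

*(b) Suppose that each task has $s$ nonzero coefficients, and that each nonzero row has $m$ nonzero entries, equal in magnitude. Put $m^*=t/\sqrt{2\log N}$. Then $n^*/(2s\log N)$ is eventually below one if $m\ge(1+\delta)m^*$, and above one if $m\le(1-\delta)m^*$.*

*(c) If in (b) we have $m=r$ and $\log N=o(r)$, then*

$$n^*/s\to c_0\sqrt{2/\pi}+\mathbb P(\xi>c_0)\approx0.772 .$$

*Here $\xi\sim N(0,1)$, and $c_0\approx0.640$ solves $\mathbb E(\xi+c_0)_+=\sqrt{2/\pi}$.*

Part (b) extends the criterion $\alpha>2/3$ of [12] for improving on the single-task Lasso. The critical multiplicity is $m^*\sim\sqrt r$ when $r\ll\log N$, and $m^*\sim r/\sqrt{\pi\log N}$ when $r\gg\log N$. In (c), the estimator succeeds although no single task could be fitted uniquely by least squares, even with $U$ known.

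## 4 Proofs

Replacing $(\bar B,\sigma)$ by $(\bar B/\lambda,\sigma/\lambda)$, we assume from now on that $\lambda=1$. Appendix E lists the Gaussian inequalities that we use.

### 4.1 The sub-differential and the norm $M$

For $b\ne0$, the set $\partial\|b\|_\infty$ is the convex hull of the vectors $\operatorname{sign}(b_i)e_i$ with $|b_i|=\|b\|_\infty$. For $b=0$ it is the unit $\ell_1$-ball. In both cases, $z\in\partial\|b\|_\infty$ if and only if $z=\Pi(b+z)$.

The function $M$ is a permutation-invariant norm. Let $a_N\sim\sqrt{2\log N}$ be the expected maximum of $N$ independent standard normal variables. The map $g\mapsto\|x\circ g\|_1$ is $\|x\|$-Lipschitz, has mean $\sqrt{2/\pi}\|x\|_1$, and dominates $\langle x,g\rangle$. Therefore

$$\max\big\{\sqrt{2/\pi}\,\|x\|_1,\ a_N\|x\|\big\}\le M(x)\le\sqrt{2/\pi}\,\|x\|_1+\sqrt{2\log N}\,\|x\|.\tag{7}$$

### 4.2 Primal-dual construction

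Restricting (3) to matrices supported on $U$, and writing $B_U=\bar B_U+\Delta$, gives the objective

$$F(\Delta)=\frac1{2n}\sum_i\|X^i_U\Delta^i-w^i\|^2+R(\Delta).\tag{8}$$

All minimizers $\widehat\Delta$ have the same scaled residuals $\hat v^i=(w^i-X_U^i\widehat\Delta^i)/n$. Set $\hat\tau_i=\|\hat v^i\|$ and $\widehat Z_k=(\langle X^i_k,\hat v^i\rangle)_{i\le r}$. For $k\in U$, optimality gives $\widehat Z_k\in\partial\|\bar B_k+\widehat\Delta_k\|_\infty$.

**Lemma 2.** *Fix $\eta>0$. Outside an event of probability $o(1)$, the following hold. If $M(\hat\tau)\le1-\eta$, the solutions of (3) are exactly the restricted solutions. If $M(\hat\tau)\ge1+\eta$, no solution of (3) is supported in $U$.*

*Proof.* Let $W=\max_{k\notin U}\|\widehat Z_k\|_1$. If $W<1$, each restricted solution satisfies the optimality conditions of (3). All solutions of (3) have the same residuals, and a nonzero row $k$ requires $\|\widehat Z_k\|_1=1$, so there are no other solutions. Conversely, a solution supported in $U$ is a restricted solution, and its optimality forces $W\le1$.

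Given $(X_U,w)$, the rows $\widehat Z_k$ with $k\notin U$ are independent copies of $\hat\tau\circ g$. Hence $W$ has conditional mean $M(\hat\tau)$ and conditional variance at most $\|\hat\tau\|^2\le M(\hat\tau)^2/a_N^2$. Chebyshev's inequality completes the proof. ∎

### 4.3 Control of the residual norms

**Lemma 3.** *Let $G^i\in\mathbb R^{d_2\times d_1}$, $g^i\in\mathbb R^{d_2}$ and $h^i\in\mathbb R^{d_1}$ be independent and standard Gaussian. Let $\mathcal X\subset\mathbb R^{d_1\times r}$ be closed, let $\mathcal Y\subset\mathbb R^{d_2\times r}$ be compact with $\|y^i\|\le A$ on $\mathcal Y$, and let $q$ be continuous. Define*

$$\Phi=\inf_{x\in\mathcal X}\max_{y\in\mathcal Y}\Big\{\sum_i\langle y^i,G^ix^i\rangle+q(x,y)\Big\},$$

$$\Phi'=\inf_{x\in\mathcal X}\max_{y\in\mathcal Y}\Big\{\sum_i\big(\|x^i\|\langle g^i,y^i\rangle+\|y^i\|\langle h^i,x^i\rangle-2A\|x^i\|\big)+q(x,y)\Big\}.$$

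*Then $\mathbb P(\Phi<\zeta)\le2\,\mathbb P(\Phi'\le\zeta)$ for every real $\zeta$.*

The next result holds for any convex penalty.

**Proposition 2.** *Let $R:\mathbb R^{u\times r}\to\mathbb R$ be convex, and let $(\tau,\kappa)$ be an $\epsilon$-stable solution of (4)–(5) for this $R$. Put $T=\|\tau\|_\infty$ and $\Gamma=\sqrt n\,T\|\tau\|_1+rT^2$. There are constants $C,c>0$, depending only on $\epsilon$, such that the following holds for $n\ge C$ and $\eta\in(0,1)$. With probability at least $1-\eta-Cre^{-cn}$, the function (8) attains its minimum, and every minimizer satisfies*

$$\|\hat\tau-\tau\|^2\le\frac{C\Gamma}{\eta n},\qquad\max_i\|\widehat\Delta^i\|\le\frac{C(\sqrt n+r)T}{\eta}.\tag{9}$$

Both results are proved in Appendix A.

## 5 Proof of Theorem 1

### 5.1 False inclusions

By (7), $|M(\hat\tau)-M(\tau)|\le(\sqrt r+\sqrt{2\log N})\|\hat\tau-\tau\|$. Proposition 2 therefore gives

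$$\Big(\frac{M(\hat\tau)}{M(\tau)}-1\Big)^2=O_P\Big(\frac{r+\log N}{M(\tau)^2}\Big[\frac{T\|\tau\|_1}{\sqrt n}+\frac{rT^2}{n}\Big]\Big).\tag{10}$$

Put $\chi_1=rT/(\sqrt n\,M(\tau))$ and $\chi_2=\sqrt r\,T/(\sqrt n\,\|\tau\|)$. The lower bounds in (7), together with $\|\tau\|_1\le\sqrt r\|\tau\|$, show that the right side of (10) is $O_P(\chi_1+\chi_1^2+\chi_2+\chi_2^2)$.

Under (i), we have $\chi_1\le r/(\sqrt n\,a_N)\to0$ and $\chi_2\le\sqrt{r/n}\to0$. Under (ii), both are $O(rT/(\sqrt n\|\tau\|_1))=o(1)$. Thus $M(\hat\tau)/M(\tau)\to1$ in probability. Lemma 2 now gives part (b) and the first claim of part (a).

*Remark (other penalties).* Replace the row norm $\ell_\infty$ by any norm lying between $\ell_\infty$ and $\ell_1$, and use its dual norm in $M$. This covers $\ell_1/\ell_q$ and the penalty of [10]. Lemma 1, Proposition 2 and the upper bound in (7) are unchanged. The Lipschitz constant in Lemma 2 becomes the supremum $L(x)$ of $\|x\circ b\|$ over the unit ball of the row norm, and $M(x)\ge a_NL(x)\ge a_N\|x\|_\infty$. Hence (10) tends to zero when $r=o(n^{1/4})$. In that range, the threshold $\theta=1$ for false inclusions holds for all these penalties.

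### 5.2 False exclusions

Since $u<n$, the restricted solution is unique. We show that w.h.p. none of its rows vanishes.

Fix $k\in U$. Let $v(\cdot)$ map the stacked responses to the scaled residual of the program restricted to $U\setminus\{k\}$. By duality, $nv(\cdot)$ is the projection onto a closed convex set. It also preserves the component $Py$, where $P$ projects each task onto the orthogonal complement of the columns of $X^i_{U\setminus\{k\}}$.

Let $\xi=(\bar\beta^i_kX^i_k)_{i\le r}$ and $v^\circ=v(y-\xi)$. The vector $v^\circ$ is independent of the columns $X^i_k$. Firm nonexpansiveness of projections gives

$$\|v(y)-v^\circ\|\le\|\xi\|/n,\qquad\langle\xi,v(y)-v^\circ\rangle\ge n\|v(y)-v^\circ\|^2\ge\|P\xi\|^2/n .$$

Choose $x$ so that $x^2-2\log u$ tends to infinity and is $o(\min\{n,\log N\})$. By Gaussian and weighted $\chi^2$ tail bounds, w.h.p. the following hold for all $k\in U$:

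$$\|P\xi\|^2\ge(1-o(1))(n-u)\|\bar B_k\|^2,\qquad\|\xi\|^2\le2n\|\bar B_k\|^2,\qquad\langle\xi,v^\circ\rangle\ge-x\|\bar B_k\|_\infty\|v^\circ\| .$$

If row $k$ of the restricted solution vanishes, then $v(y)=\hat v$ and $\langle\xi,\hat v\rangle=\langle\bar B_k,\widehat Z_k\rangle\le\|\bar B_k\|_\infty$. Combining these bounds,

$$(1-o(1))(1-u/n)\|\bar B_k\|^2\le\|\bar B_k\|_\infty\big(1+x\|\hat\tau\|+x\sqrt{2/n}\,\|\bar B_k\|\big).$$

Here $x=o(\sqrt n)$. Also $x\|\hat\tau\|\le xM(\hat\tau)/a_N\le1+o(1)$ w.h.p., because $u\le N$. This contradicts (6). ∎

### 5.3 Proof of Corollary 1

Suppose first that $\gamma:=\sqrt{u/n}\to0$, so that $\kappa_i=1+O(\gamma^2)$. Let $Z$ have columns $z^i=\tau_ih^i-\Delta^i(h)/\kappa_i$. Optimality in (4) gives $Z_k=\Pi(\bar B_k+\Delta_k+Z_k)$. The first state equation reads $n\tau_i^2=\mathbb E\|\tau_ih^i-z^i\|^2+\sigma^2/\kappa_i^2$. Hence, uniformly in $i$,

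$$\sqrt n\,\tau_i=(1+O(\gamma))\big(\mathbb E\|z^i\|^2+\sigma^2\big)^{1/2},\qquad\Delta^i+z^i=\kappa_i\tau_ih^i-(\kappa_i-1)z^i.\tag{11}$$

Since $\Pi$ is nonexpansive, it follows that

$$\mathbb E\|Z-\Pi(\bar B_U)\|^2=O(\gamma^2n\|\tau\|^2),\tag{12}$$

where $\Pi$ acts on rows. Thus $n\|\tau\|^2\sim\psi$. As $r=o(\log N)$, the bounds (7) give $\theta\sim n/(2\psi\log N)$.

In case (a), we have $\psi\ge u/r$, so $u/n\to0$ and Theorem 1 applies.

In case (b), passing to subsequences, it remains to treat $u\ge cn$. If a solution has row support $U$, then $\|\widehat Z_k\|_1=1$ for all $k\in U$. W.h.p. this implies

$$u/r\le\|\widehat Z_U\|^2\le\max_i\|X_U^i\|_{\rm op}^2\|\hat\tau\|^2\le Cu\|\hat\tau\|^2 .$$

Then $M(\hat\tau)\ge a_N/\sqrt{Cr}\to\infty$, and Lemma 2 shows that such a solution exists with probability $o(1)$. ∎

## 6 Proof of Theorem 2

Let $K=\prod_{k\in U}\partial\|\bar B_k\|_\infty$, and let $R_0(\Delta)=\max_{Z\in K}\langle Z,\Delta\rangle$. For $x>0$, let $D=D(h)$ be $h$ minus its projection onto $xK$. Since $\bar B$ is balanced, the quantities

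$$\phi(x)=\mathbb E\|D^i\|^2,\qquad\omega(x)=\mathbb E\langle h^i,D^i\rangle$$

do not depend on $i$. Note that $n^*=\phi(t)$. The following lemma is proved in Appendix C.

**Lemma 4.** *The functions $\phi$ and $\omega$ are continuous, $\omega\ge0$, and $\phi(x)/x^2$ is nonincreasing. Moreover,*

$$0\le\phi(x)-\frac{x^2}{r}\sum_{k\in U}\frac1{m_k}\le u.\tag{13}$$

*For large $N$ and all $x\ge3t/4$, we have $\phi(x)\ge u/3$ and $\omega(x)\le\frac{15}{16}\phi(x)$.*

### 6.1 Proof of Theorem 2(a)

Consider the state equations for the penalty $R_0$, with $\tau_i=1/x$ and $\kappa_i=\kappa$ for all $i$. Moreau's decomposition gives $\Delta(h)=(\kappa/x)D(h)$, so (5) becomes

$$1/\kappa=1-\omega(x)/n,\qquad n=\phi(x)+\sigma^2x^2\big(1-\omega(x)/n\big)^2 .$$

At $x_0=(1+\delta/4)t$, we have $\phi(x_0)\le(1+\delta/4)^2n/(1+\delta)$ and $\sigma^2x_0^2=o(n)$. So the right side of the second equation is eventually below $n$ at $x_0$. It tends to infinity with $x$, so there is a root $x>x_0$.

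At this root $\phi(x)\le n$, and Lemma 4 gives $1\le\kappa\le16$ and $u\le3n$. The solution is therefore $\frac1{16}$-stable of type (B), and it satisfies (ii).

Apply Proposition 2 to the objective $F_0$ obtained from (8) by using $R_0$. As in Section 5.1, $M(\hat\tau)=(1+o_P(1))\,t/x$, which is w.h.p. bounded away from one from below. Since $t\ge r\sqrt{2/\pi}$, the entries of all minimizers of $F_0$ are uniformly $O_P(1+\sqrt n/t)=o_P(\bar B_{\rm sep})$.

We have $R\ge R(0)+R_0$ everywhere, with equality when all entries of $\Delta$ are smaller than $\bar B_{\rm sep}/2$ in magnitude. Hence w.h.p. $F$ and $F_0$ have the same minimizers, and these give faithful estimates. By Lemma 2, w.h.p. they are exactly the solutions of (3). ∎

### 6.2 Proof of Theorem 2(b)

Set $x=t/(1+\delta/4)$, $\phi=\phi(x)$ and $\omega=\omega(x)$. Lemma 4 gives $n\le(1-\delta)(1+\delta/4)^2\phi\le(1-\delta/3)\phi$. We claim that w.h.p. there is no $v$ satisfying

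$$\sum_i\|v^i\|\le r/x\qquad\text{and}\qquad\big((X^i_U)^Tv^i\big)_{i\le r}\in K.\tag{14}$$

Any such $v$ would imply

$$\Phi:=\min_{\sum_i\|v^i\|\le r/x}\ \ \max_{\max_i\|\Delta^i\|\le2\sqrt\phi}\Big\{\sum_i\langle v^i,X^i_U\Delta^i\rangle-R_0(\Delta)\Big\}\le0 .$$

We bound the comparison value $\Phi'$ of Lemma 3 by choosing $\Delta=D(h)$. The norms $\|h^i\|$, $\|D^i\|$ and $\|h^i-D^i\|$ are $1$-Lipschitz in $h$, with mean squares $O(\phi)$. Since $\log r=o(\phi)$, concentration and polarization show that w.h.p., uniformly in $i$,

$$\|D^i\|^2=\phi+o(\phi),\qquad\langle h^i,D^i\rangle=\omega+o(\phi),\qquad\|g^i\|\le\sqrt n+o(\sqrt\phi).$$

In particular, this choice of $\Delta$ is feasible. Because $D$ is normal to $xK$ at $h-D$, we have $R_0(D)=\langle h-D,D\rangle/x$. Hence

$$\Phi'\ge\frac rx\Big[\min\{0,\ \omega-\sqrt{n\phi}\}+\phi-\omega-o(\phi)\Big]=\frac rx\Big[\min\{\phi-\omega,\ \phi-\sqrt{n\phi}\}-o(\phi)\Big].$$

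This is at least $c\,r\phi/x$ for some $c=c(\delta)>0$, so Lemma 3 proves the claim.

A faithful solution has $\widehat Z_U\in K$. By the claim, it must then have $\|\hat\tau\|_1>r/x$. Convexity and permutation invariance of $M$ give $M(\hat\tau)\ge t\|\hat\tau\|_1/r>1+\delta/4$. By Lemma 2, a faithful solution exists with probability $o(1)$. ∎

### 6.3 Proof of Corollary 2

For (a), the bounds (7) give $t^2\sim2r\log N$. Now use (13) and $u\le r\sum_k1/m_k$.

For (b), we have $u=rs/m$, so (13) gives $st^2/m^2\le n^*\le st^2/m^2+rs/m$. When $m\ge m^*$, the last term is $O(s\sqrt{\log N})$.

For (c), we have $t/r\to\sqrt{2/\pi}$. After a change of signs, the projection of $g$ onto $t\,\partial\|\bar B_k\|_\infty$ is $((g_i+c)_+)_{i\le r}$, where $\sum_i(g_i+c)_+=t$. The law of large numbers gives $c\to c_0$ in probability. The squared distance divided by $r$ is at most $\|g-(t/r)\mathbf 1\|^2/r$, so it is uniformly integrable. Hence $n^*/s\to\mathbb E\min\{\xi,-c_0\}^2$, which equals the stated constant. ∎

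## 7 Discussion

The threshold for two tasks is one case of a general formula. With few tasks, each row contributes according to its projection onto the $\ell_1$-ball. With many tasks and full overlap, the factor $\log p$ disappears.

Three questions remain open. First, Proposition 1 shows that $\theta$ is not the right parameter for all matrices once $r\asymp\sqrt{n\log N}$, and we do not know what replaces it. Second, we have not treated unbalanced problems with $r\gtrsim\log N$ and $u\ge(1-o(1))n$ when the state equations lack a stable solution. Third, correlated designs would require control of $\widehat Z_U$ beyond the residual norms.

## A Proofs of Lemma 3 and Proposition 2

### A.1 Proof of Lemma 3

Let $\gamma_1,\dots,\gamma_r$ be further independent standard normal variables. Define $\Phi_\gamma$ by adding $\sum_i(\gamma_i\|y^i\|-2A)\|x^i\|$ to the objective of $\Phi$.

If $\Phi<\zeta$, choose a point $x$ whose inner maximum is below $\zeta$. We take it from a countable dense subset of $\mathcal X$, as a function of $G$ alone. By Markov's inequality, $\sum_i|\gamma_i|\|x^i\|\le2\sum_i\|x^i\|$ with conditional probability at least $1/2$, and in that case $\Phi_\gamma<\zeta$. Thus $\mathbb P(\Phi<\zeta)\le2\mathbb P(\Phi_\gamma<\zeta)$.

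The objectives of $\Phi_\gamma$ and $\Phi'$ have the same mean. Their covariances at $(x,y)$ and $(\tilde x,\tilde y)$ differ by

$$\sum_i\big(\|x^i\|\|\tilde x^i\|-\langle x^i,\tilde x^i\rangle\big)\big(\|y^i\|\|\tilde y^i\|-\langle y^i,\tilde y^i\rangle\big).$$

This is nonnegative, and it vanishes when $x=\tilde x$. Apply Gordon's inequality on finite subsets, and let them increase to dense subsets, first of $\mathcal Y$ and then of $\mathcal X$. This gives $\mathbb P(\Phi_\gamma<\zeta)\le\mathbb P(\Phi'\le\zeta)$. ∎

### A.2 Proof of Proposition 2

Here $\lesssim$ hides constants that depend only on $\epsilon$.

**Set-up.** Let $d=u+1$ and $G^i=[X^i_U,\,w^i/\sigma]$. Identify $\Delta$ with the $d\times r$ matrix $D$ obtained by appending a row with all entries $-\sigma$, and let $\mathcal A$ be the affine space of such matrices. Then $F(D)=\sum_i\|G^iD^i\|^2/(2n)+R(D)$.

Append an independent Gaussian row to $h$, and let $g^i\sim N(0,I_n)$ be independent of $h$. Let $D_*\in\mathcal A$ correspond to $\Delta(h)$. It is the minimizer in

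$$\mathcal E(h)=\min_{D\in\mathcal A}\Big\{\sum_i\Big(\frac{\|D^i\|^2}{2\kappa_i}-\tau_i\langle h^i,D^i\rangle\Big)+R(D)\Big\}.$$

The matrix $Z$ with columns $z^i=\tau_ih^i-D_*^i/\kappa_i$ is a subgradient of $R$ on $\mathcal A$ at $D_*$. By monotonicity of subgradients, any two arguments $h,\tilde h$ satisfy

$$\sum_i\frac{\|D_*^i-\tilde D_*^i\|^2}{\kappa_i}\le\sum_i\tau_i\langle h^i-\tilde h^i,\ D_*^i-\tilde D_*^i\rangle.\tag{15}$$

Hence $D_*$ is $(T/\epsilon)$-Lipschitz in $h$.

Put $\alpha_i=\|D^i_*\|/\kappa_i$. The state equations say that $\mathbb E\alpha_i^2=n\tau_i^2$ and $\mathbb E\langle h^i,D^i_*\rangle=n(\kappa_i-1)\tau_i$. The gradient of $\mathcal E$ has columns $-\tau_iD^i_*$. Since $d\lesssim n$, the Poincaré inequality gives

$$\mathbb E(\alpha_i-\sqrt n\tau_i)^2\lesssim T^2,\qquad\operatorname{var}\langle h^i,D_*^i\rangle\lesssim nT^2,\qquad\operatorname{var}\mathcal E\lesssim nT^2\|\tau\|_1^2.\tag{16}$$

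We will bound the optimal value on both sides in terms of

$$V=\mathbb E\mathcal E+\frac n2\sum_i(\kappa_i-1)\tau_i^2 .$$

**A good event.** Define the concave functions $S_i(a)=a\|g^i\|-\|ah^i-z^i\|$. For $a=\tau_i+x$, the state equations give

$$na^2-\mathbb E\|ah^i-z^i\|^2=2nx\tau_i/\kappa_i+(n-d)x^2 .$$

Take $x=\epsilon^3T/2$, and put $b_i=\tau_i+x\le2T$. Under either (A) or (B), the right side is at least $cnT^2$. Hence $\mathbb ES_i(b_i)\ge c\sqrt nT$ for large $n$, and also $\mathbb ES_i(\tau_i)\ge-T$.

Both variables are $O(T)$-Lipschitz in $(g,h)$. So there is $\mu=c_1\sqrt nT\ge4T$ such that the event

$$\mathcal G=\big\{S_i(b_i)\ge2\mu\ \text{ and }\ \|D^i_*\|\le\rho\ \text{ for all }i\big\},\qquad\rho:=2\sqrt nT/\epsilon,$$

has probability at least $1-Cre^{-cn}$.

**Lower bound.** Let $L=2nT^2/\mu$, and set

$$V^-=\inf_{D\in\mathcal A}\Big\{F(D)-\mu\sum_i(\|D^i\|-L)_+\Big\}.$$

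We use $\|G^iD^i\|^2/(2n)\ge\max_{\|v^i\|\le2T}\{\langle v^i,G^iD^i\rangle-n\|v^i\|^2/2\}$ and apply Lemma 3, with $h$ replaced by $-h$. In the comparison problem, align $v^i$ with $g^i$, and use $R(D)\ge R(D_*)+\langle Z,D-D_*\rangle$ together with Cauchy–Schwarz. Its value is then at least

$$R(D_*)-\langle Z,D_*\rangle+\sum_i\inf_{\ell\ge0}\ \max_{0\le a\le2T}\Big\{(S_i(a)-4T)\ell-\frac{na^2}2-\mu(\ell-L)_+\Big\}.\tag{17}$$

The first two terms sum to $\mathcal E+\sum_i\kappa_i\alpha_i^2/2$. On $\mathcal G$ we choose $a$ as follows.

- If $\ell>L$, take $a=b_i$. The expression in braces is at least $\mu L-2nT^2=0$.
- If $\ell\le L$, take $a=a_i:=\tau_i+\pi_ix$, where $\pi_i=\min\{1,(4T-S_i(\tau_i))_+/\mu\}$. Concavity gives $S_i(a_i)\ge4T$, so the expression is at least $-na_i^2/2$.

Thus on $\mathcal G$, the quantity (17) is at least $V-Y$, where

$$Y=|\mathcal E-\mathbb E\mathcal E|+\frac12\sum_i\kappa_i|\alpha_i^2-n\tau_i^2|+\frac n2\sum_i(a_i^2-\tau_i^2).$$

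Since $\mathbb E\pi_i^2\lesssim1/n$, the bounds (16) give $\mathbb EY\lesssim\Gamma$. By Markov's inequality and Lemma 3,

$$\mathbb P\big(V^-<V-C\Gamma/\eta\big)\le\eta/2+Cre^{-cn}.\tag{18}$$

**Upper bound.** Let $\mathcal D=\{D\in\mathcal A:\max_i\|D^i\|\le\rho\}$, which is nonempty because $\sigma\le\sqrt n\kappa_i\tau_i$. Set

$$V^+=\sup_v\min_{D\in\mathcal D}\Big\{\sum_i\Big(\langle v^i,G^iD^i\rangle-\frac n2\|v^i\|^2+\frac n4(\|v^i\|-\tau_i)^2\Big)+R(D)\Big\}.$$

Apply Lemma 3 to $-V^+$, with $v$ as the outer variable. On $\mathcal G$ we may choose $D=D_*$ in the comparison problem. Put $Q_i=\|g^i\|\|D_*^i\|-\langle h^i,D^i_*\rangle+2\rho$. The comparison value for $V^+$ is then at most

$$R(D_*)+\sum_i\sup_a\Big\{aQ_i-\frac{na^2}2+\frac n4(a-\tau_i)^2\Big\}=R(D_*)+\sum_i\Big\{\tau_iQ_i-\frac{n\tau_i^2}2+\frac{(Q_i-n\tau_i)^2}n\Big\}.$$

The definition of $\mathcal E$ and the arithmetic-geometric mean inequality give

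$$R(D_*)+\sum_i\tau_iQ_i\le\mathcal E+\frac12\sum_i\kappa_i\tau_i^2\|g^i\|^2+2\rho\|\tau\|_1 .$$

Moreover,

$$Q_i-n\tau_i=\kappa_i(\|g^i\|\alpha_i-n\tau_i)-\big(\langle h^i,D_*^i\rangle-\mathbb E\langle h^i,D_*^i\rangle\big)+2\rho ,$$

so (16) yields $\mathbb E(Q_i-n\tau_i)^2\lesssim nT^2$. Also $\mathbb E\,|\,\|g^i\|^2-n|\le\sqrt{2n}$. Hence on $\mathcal G$ the comparison value is at most $V+Y'$, where $Y'\ge0$ and $\mathbb EY'\lesssim\Gamma$. As before,

$$\mathbb P\big(V^+>V+C\Gamma/\eta\big)\le\eta/2+Cre^{-cn}.\tag{19}$$

**Conclusion.** Outside the events in (18) and (19), $V^-$ is finite. So $F$ is coercive and attains its minimum.

Let $\widehat D$ be a minimizer, and put $v^i=G^i\widehat D^i/n$. The optimality conditions say that $\widehat D$ also minimizes $\sum_i\langle v^i,G^iD^i\rangle+R(D)$ over $\mathcal A$. Using this $v$ in the definition of $V^+$ gives $F(\widehat D)+\frac n4\|\hat\tau-\tau\|^2\le V^+$. Combining this with the definition of $V^-$, we obtain

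$$\frac n4\|\hat\tau-\tau\|^2+\mu\sum_i(\|\widehat D^i\|-L)_+\le V^+-V^-\le\frac{2C\Gamma}\eta .$$

Since $L\lesssim\sqrt nT$ and $\Gamma/\mu\lesssim rT$, both bounds in (9) follow. ∎

## B Proof of Lemma 1

For a square-integrable function $\Delta$ of $h$, put

$$\rho_i=(\sigma^2+\mathbb E\|\Delta^i\|^2)^{1/2},\qquad q_i=\sqrt n\rho_i-\mathbb E\langle h^i,\Delta^i\rangle\ge(\sqrt n-\sqrt u)\rho_i>0 .$$

The functional $\sum_iq_i^2/(2n)+\mathbb ER(\Delta)$ is continuous, coercive and strictly convex on $L^2$. It therefore has a unique minimizer.

Set $\tau_i=q_i/n$ and $\kappa_i=\rho_i/(\sqrt n\tau_i)$. These two relations are equivalent to (5). The gradient of $\sum_iq_i^2/(2n)$ has columns $\Delta^i/\kappa_i-\tau_ih^i$, so the optimality condition says exactly that (4) holds almost surely. Solutions of (4)–(5) thus correspond to minimizers, which proves existence and uniqueness.

By (15), $\Delta^i_k$ is a nondecreasing function of $h^i_k$ with slope at most $\kappa_i\tau_i$. Gaussian integration by parts gives $0\le n(\kappa_i-1)\tau_i\le u\kappa_i\tau_i$, which is the stated bound on $\kappa_i$. ∎

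## C Proof of Lemma 4

Continuity is clear, and $\omega\ge0$ because $h\mapsto D(h)$ is monotone. The function $a\mapsto\mathbb E\operatorname{dist}^2(ah,K)$ is even and convex, so $\phi(x)/x^2$ is nonincreasing.

Fix a row $k$, and write $m=m_k$. Jensen's inequality and comparison with the barycenter of the face give

$$x^2/m\le\mathbb E\|D_k\|^2\le x^2/m+r .$$

Summing over $k$ proves (13). For $x\ge3t/4$, the bounds (7) give $x^2\ge r^2/3$ and $x^2/m\ge9a_N^2/16$. Hence $r/3\le\mathbb E\|D_k\|^2\le4x^2/m$, and so $\phi(x)\ge u/3$.

After a change of signs, the projection of $h_k$ has entries $(h^i_k+c)_+$ for $i\in A_k$, where $c$ is chosen so that they sum to $x$. Therefore

$$\|D_k\|^2-\langle h_k,D_k\rangle=xc .$$

Let $S=\sum_{i\in A_k}(h^i_k)_+$. If $S\le x$, then $c\ge(x-S)/m$. If $S>x$, then $c\ge x-S$. The variable $S$ is $\sqrt m$-Lipschitz, and its mean is $m/\sqrt{2\pi}\le2x/3$. For large $N$ we conclude that

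$$\mathbb Ec\ge\frac{x-\mathbb ES}m-\mathbb E(S-x)_+\ge\frac x{3m}-\frac{3m}xe^{-x^2/(18m)}\ge\frac xm\Big(\frac13-9e^{-x^2/(18m)}\Big)\ge\frac x{4m}.$$

Thus $x\,\mathbb Ec\ge\mathbb E\|D_k\|^2/16$. Summing over $k$ gives $\phi-\omega\ge\phi/16$. ∎

## D Proof of Proposition 1

In this example, most tasks have residual norms that do not concentrate. The state equations record their root mean squares, whereas the estimator responds to their means.

**Construction.** Let $\mu_1$ and $\mu_2$ be the $L^1$ and $L^2$ norms of $(\xi-x)_+/2$, where $\xi\sim N(0,1)$. Since $\mu_1\le\mu_2\,\mathbb P(\xi>x)^{1/2}$, we can fix $x>0$ with $\mu_2\ge12\mu_1$. Define $J$ by $J^{3/2}\mu_1=1/4$, and take

$$\lambda=1,\quad\sigma=1/n,\quad u=\lfloor Jn^{2/3}\rfloor,\quad\gamma=\sqrt{u/n},\quad N=\lceil e^{1/(32\gamma^2)}\rceil,\quad r=u+1 .$$

Then $r\asymp\sqrt{n\log N}$ and $u\gamma/\sqrt n\to J^{3/2}$.

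Index the tasks by $0,\dots,u$, and let $U=\{1,\dots,u\}$. For $k\in U$, set $\bar\beta^0_k=4$ and $\bar\beta^k_k=3-x\gamma$. All other entries are zero. Thus $\Pi(\bar B_k)=e_0$.

For $g\sim N(0,I_u)$, define $Z^\circ_k=\Pi(\bar B_k+\gamma g_ke_0)$. Except with probability $O(ue^{-1/(2\gamma^2)})$, every row satisfies

$$Z_k^\circ=(1-\zeta_k)e_0+\zeta_ke_k,\qquad\zeta_k=\gamma(-g_k-x)_+/2 .$$

**The state equations.** By (11) and (12), we have $\tau_0\sim\gamma$ and $\sum_{i\ge1}\tau_i^2=O(\gamma^4)$. The second identity in (11) then shows that $Z=Z^\circ+o(\gamma\sqrt u)$ in $L^2$, with $g=h^0$. By Cauchy–Schwarz, the column norms of this error sum to $o(\gamma u)$. Hence $\sum_{i\ge1}\tau_i\to J^{3/2}\mu_2\ge3$. By (7), eventually $M(\tau)\ge2$, that is, $\theta\le1/4$.

**The estimator.** Let $H^i=((X^i_U)^TX^i_U/n)^{-1}$, and let $\hat z^i$ be column $i$ of $\widehat Z_U$. W.h.p., $\|H^i-I\|_{\rm op}=O(\gamma)$ and $\|w^i\|^2\le2n\sigma^2$ for all $i$. The optimality conditions then give

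$$\widehat\Delta^i+\hat z^i=(I-H^i)\hat z^i+O(\sigma),\qquad n\hat\tau_i^2\le(1+O(\gamma))(\|\hat z^i\|^2+2\sigma^2).$$

Recall that $\widehat Z_U=\Pi(\bar B_U+\widehat\Delta+\widehat Z_U)$ and $\|\widehat Z_U\|\le\sqrt u$. It follows that $\widehat Z_U=\mathbf 1e_0^T+O(\gamma\sqrt u)$. Substituting this back, and writing $X=X^0_U$, we get

$$\widehat\Delta+\widehat Z_U=(X^TX/n-I)\mathbf 1e_0^T+O(\gamma^2\sqrt u).$$

Conditioning on $\nu=X\mathbf 1/\sqrt u\sim N(0,I_n)$ gives, for a standard Gaussian vector $g$,

$$(X^TX/n-I)\mathbf 1=\Big(\frac{\|\nu\|^2}n-1\Big)\mathbf 1+\frac{\sqrt u\,\|\nu\|}n\Big(I-\frac{\mathbf 1\mathbf 1^T}u\Big)g=\gamma g+o_P(\gamma\sqrt u).$$

So $\widehat Z_U=Z^\circ+o_P(\gamma\sqrt u)$. The law of large numbers applied to the $\zeta_k$ now gives $\|\hat\tau\|_1\le J^{3/2}\mu_1+o_P(1)$. Also $\|\hat\tau\|\le(1+o_P(1))\gamma$, and $\gamma\sqrt{2\log N}\to1/4$. By (7), $M(\hat\tau)\le1/2+o_P(1)$, and Lemma 2 completes the proof. ∎

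## E Some Gaussian inequalities

**Concentration** [5]. Let $f$ be a function of a standard Gaussian vector. Then $\operatorname{var}f\le\mathbb E\|\nabla f\|^2$. If $f$ is $L$-Lipschitz, then $\mathbb Ee^{a(f-\mathbb Ef)}\le e^{a^2L^2/2}$ for all real $a$. If $f\ge0$ has root mean square $m$, then $\mathbb E(f-m)^2=2m(m-\mathbb Ef)\le2\operatorname{var}f$.

A convex combination of independent $\chi^2_m/m$ variables lies within $\eta\in(0,1)$ of one, except with probability at most $2e^{-m\eta^2/8}$. This follows from the bound for a single variable by applying Jensen's inequality to the moment generating function.

**Singular values** [7]. With probability at least $1-2e^{-y^2/2}$, the singular values of an $n\times u$ standard Gaussian matrix lie in $[\sqrt n-\sqrt u-y,\ \sqrt n+\sqrt u+y]$.

**Gordon's inequality** [9]. Let $(X_{jk})$ and $(Y_{jk})$ be finite centered Gaussian arrays with equal variances. Suppose that $\mathbb EX_{jk}X_{jl}\ge\mathbb EY_{jk}Y_{jl}$ for all $j,k,l$, and that $\mathbb EX_{jk}X_{j'l}\le\mathbb EY_{jk}Y_{j'l}$ whenever $j\ne j'$. Then for all real numbers $c_{jk}$,

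$$\mathbb P\Big(\bigcap_j\bigcup_k\{Y_{jk}\ge c_{jk}\}\Big)\ge\mathbb P\Big(\bigcap_j\bigcup_k\{X_{jk}\ge c_{jk}\}\Big).$$
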